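# The tail σ-field of random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collin recently proved several 0-1 laws for random interlacements on transient weighted graphs. We identify the whole σ-field of non-local events, on every such graph. It is generated by the pairs of boundary endpoints of those trajectories at which the Naïm kernel is finite. We also strengthen Collin's 0-1 law for increasing events to a covariance inequality that is sharp on every graph. Finally, we study when monotonicity can be dropped for the interlacement set. This set is tail trivial at large intensity on every transient Cayley graph and every nonamenable graph of bounded degree. On regular trees it is not tail trivial at small intensity.

## 1. Introduction

### 1.1 Setting

Let $(V,a)$ be a connected, locally finite, transient weighted graph, with $a_x=\sum_y a_{xy}$. Let $P_x$ be the law of the random walk from $x$, and let $g(x,y)=\sum_n p_n(x,y)/a_y$ be its symmetric Green function. The letters $K,L$ denote finite subsets of $V$, and $\tau_K,\tau_K^+$ are the hitting and return times. For $x\in K$ put
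$$e_K(x)=a_xP_x(\tau_K^+=\infty),\qquad Q^K_x=P_x(\,\cdot\mid\tau_K^+=\infty).$$

Let $W$ be the space of doubly infinite transient trajectories modulo time shift, and $W_K$ the set of those visiting $K$. The interlacement measure $\nu$ [13, 14] is determined as follows. On $W_K$, the first point in $K$ is $x$ with mass $e_K(x)$. Given $x$, the reversed past and the future are independent, with laws $Q^K_x$ and $P_x$. The interlacement $\omega$ at level $u>0$ is the Poisson process with intensity $u\nu$. The union of the ranges of its trajectories is $\mathcal I=\mathcal I^u$.

For $w\in W_K$, let $w_K^-$ be the reversed past from the first visit to $K$, and $w_K^+$ the future from the last visit. Put $O_K(w)=(w_K^-,w_K^+)$ on $W_K$, and $O_K(w)=w$ elsewhere. Let $\mathcal F_K$ be generated by the image of $\omega$ under $O_K$. Let $\widetilde{\mathcal F}_K$ be the smaller σ-field in which one forgets which past is paired with which future. Define
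$$\mathcal T=\bigcap_K\mathcal F_K,\qquad \widetilde{\mathcal T}=\bigcap_K\widetilde{\mathcal F}_K,\qquad \mathcal T_{\mathcal I}=\bigcap_K\sigma(\mathcal I\setminus K).$$
Passing to $O_K$ discards only finitely many steps, so $\mathcal T_{\mathcal I}\subset\widetilde{\mathcal T}\subset\mathcal T$.

Fix $o\in V$. Let $\mathcal B$ be the Martin boundary and $\mu$ the law of the limit $X_\infty\in\mathcal B$ under $P_o$. Thus $(\mathcal B,\mu)$ is the Poisson boundary. Write $\partial w\in\mathcal B^2$ for the backward and forward limits of $w$.

### 1.2 Previous results

The best results I know are due to Collin [4, Theorems 5, 6, 8, 10, 12].

* $\mathcal T$ is trivial if the Poisson boundary is trivial.
* If $\mathcal T$ is trivial, then
$$\nu(\partial w\in A\times B)\in\{0,\infty\}\quad\text{for all measurable }A,B\subset\mathcal B.\tag{R}$$
The converse holds if the boundary is purely atomic.
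* In general, triviality of $\mathcal T$ is equivalent to an asymptotic condition on the entrance and exit points of large finite sets.
* On every graph, the one-sided analogue of $\mathcal T$ is trivial, and every *increasing* event of $\widetilde{\mathcal T}$ is trivial.

These results do not describe $\mathcal T$ when it is nontrivial. In that case they also leave open whether $\mathcal I$ is tail trivial.

### 1.3 New results

Let $X,Y$ be independent walks from $o$. Using Naïm's kernel $\theta$ [12], set
$$\theta(x,y)=\frac{g(x,y)}{g(x,o)\,g(o,y)},\qquad \Theta(X_\infty,Y_\infty)=\liminf_{m,n\to\infty}\theta(X_m,Y_n).$$
We will see that this defines a function $\Theta:\mathcal B^2\to(0,\infty]$ almost everywhere. Let
$$\Pi=\sum_{w\in\omega:\ \Theta(\partial w)<\infty}\delta_{\partial w}.$$

**Theorem 1.** On every transient weighted graph and for every $u>0$, $\Pi$ is a Poisson process with intensity $u\,\Theta\,1_{\{\Theta<\infty\}}\,\mu\otimes\mu$, and
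$$\mathcal T=\sigma(\Pi)\quad\text{modulo null sets.}$$
In particular, the following are equivalent:

1. $\mathcal T$ is trivial.
2. Every increasing event of $\mathcal T$ is trivial.
3. $\theta(X_m,Y_n)\to\infty$ almost surely as $m,n\to\infty$.

On a product of two atoms, $\Theta$ is constant. So Theorem 1 contains Collin's results for trivial and purely atomic boundaries. His atomicity assumption cannot simply be deleted.

**Proposition 2.** There is a transient weighted graph that satisfies (R) and has nontrivial $\mathcal T$.

On groups the criterion becomes geometric. Cayley graphs, regular trees and bounded-degree graphs carry unit conductances below. Following Kaimanovich [8], a *strip* on a group $\Gamma$ is a measurable $\Gamma$-equivariant map $S$ from $(\mathcal B^2,\mu\otimes\mu)$ to subsets of $\Gamma$ that is not almost everywhere empty. Let $B_R$ be the ball of radius $R$ around the identity $o$.

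**Corollary 3.** On a transient Cayley graph of $\Gamma$, the σ-field $\mathcal T$ is nontrivial if and only if some strip satisfies $|S(\xi,\eta)\cap B_R|=O(R)$ for almost every $(\xi,\eta)$. It is nontrivial if $\Gamma$ is non-elementary hyperbolic. It is trivial if $\Gamma$ has infinite centre, for example for $F_2\times\mathbb Z$, whose boundary has no atoms.

Next we strengthen the 0-1 law for increasing events. Let $\ell_x(w)$ be the number of visits of $w$ to $x$, divided by $a_x$. Call $w$ an *$L$-splice* of $(v,v')$ if it follows $v$ up to some time, then a finite path in $L$, then $v'$ from some time on. Call $F$ *increasing outside $L$* if it is increasing and
$$F(\omega+\delta_w)\le F(\omega+\delta_v+\delta_{v'})\quad\text{whenever $w$ is an $L$-splice of }(v,v').$$
Every increasing function of $\mathcal I\setminus L$, or of the total local times outside $L$, has this property. So does every increasing $\widetilde{\mathcal T}$-measurable function, for every $L$ (see Section 5).

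Let $H_L(z,\cdot)$ be the law of the first point outside $L$ under $P_z$, and put
$$r_L(z,z')=\sum_xH_L(z,x)g(x,z').$$
This is $g$ minus the Green function killed outside $L$, so $r_L\downarrow0$ as $L\uparrow V$.

**Theorem 4.** Let $c:L\to[0,\infty)$ and $F,G\in L^2(\mathbb P)$. Suppose that $F$ is increasing outside $L$, and that $|G(\omega+\delta_w)-G(\omega)|\le\sum_zc(z)\ell_z(w)$ for all $\omega,w$. Then
$$\operatorname{Cov}(F,G)^2\le 8\operatorname{Var}(F)\sum_{z,z'}c(z)c(z')\,r_L(z,z')\big(u+r_L(z,z')\big).$$
For every graph, every $L$ and every $c\ne0$, there is such a pair with $\operatorname{Var}(F)>0$ and
$$\operatorname{Cov}(F,G)^2\ge 2u\operatorname{Var}(F)\sum_{z,z'}c(z)c(z')\,r_L(z,z').$$

If $G\in[0,1]$ depends only on the trajectories visiting $K$, one can take $c(z)=a_z1_K(z)$. Letting $L\uparrow V$ shows that an increasing event of $\widetilde{\mathcal T}$ is independent of all such $G$, hence trivial. This is Collin's Theorem 12. On $\mathbb Z^d$ with $L=B_R$, Theorem 4 gives the optimal rate $R^{1-d/2}$, uniformly over $F$ of variance one.

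Finally, we drop monotonicity.

**Theorem 5.**

(a) On every transient weighted graph there is $u_{\rm tail}\in[0,\infty]$ such that $\mathcal T_{\mathcal I}$ is trivial for $u>u_{\rm tail}$ and nontrivial for $0<u<u_{\rm tail}$.

(b) $u_{\rm tail}<\infty$ on every transient Cayley graph and on every nonamenable graph of bounded degree.

(c) On the $d$-regular tree, $d\ge3$, we have $0<u_{\rm tail}<\infty$.

## 2. Preliminaries

**Boundary theory** [15, §24]. Almost surely, $g(z,X_n)/g(o,X_n)$ converges for every $z$. The limit is a minimal harmonic function of $z$, which is the point $X_\infty$. Every shift-invariant function of $X$ is a.s. a function of $X_\infty$. Applying this in each variable and using Fubini's theorem gives:

**(B)** A measurable function of $(X,Y)$ that is unchanged by shifting either path is a.s. a function of $(X_\infty,Y_\infty)$.

In particular $\Theta$ is well defined.

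**Rooting trajectories.** The *two-sided walk from $z$* is a path $Z=(Z_n)_{n\in\mathbb Z}$ whose two halves are independent with law $P_z$. For measurable $f\ge0$,
$$\int\sum_{n:\,w_n=z}f(w_{n+\cdot})\,\nu(dw)=a_z\,Ef(Z).\tag{1}$$
Indeed, let $\epsilon=P_z(\tau_z^+=\infty)$. On both sides, the paths with $j$ visits to $z$ before time $0$ and $k$ visits after it have mass $a_z\epsilon^2(1-\epsilon)^{j+k}$. They consist of independent excursions and two escaping paths, and the excursion law is invariant under reversal.

Thus $Z$ modulo shift has law $\ell_z\nu$, and
$$\int\ell_x\,d\nu=1,\qquad \int\ell_x\ell_y\,d\nu=2g(x,y)-\frac{1_{x=y}}{a_x},\qquad \nu(W_{\{x\}}\cap W_{\{y\}})\le2a_xa_y\,g(x,y).\tag{2}$$

**Poisson processes.** We use the following facts from [11].

* Mecke's formula: for a Poisson process of intensity $\lambda$, the expected sum of $f(\omega,w_1,\dots,w_k)$ over ordered $k$-tuples of distinct points equals $\int \mathbb Ef(\omega+\sum_i\delta_{w_i},w_1,\dots,w_k)\,d\lambda^{\otimes k}$.
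* The FKG inequality: increasing $L^2$ functions have nonnegative covariance.
* **(P)** A bounded $F$ is a.s. constant if and only if $F(\omega+\delta_w)=F(\omega)$ for $\mathbb P\otimes\nu$-a.e. $(\omega,w)$. The two directions follow from Mecke's formula and the Poincaré inequality.

## 3. Proof of Theorem 1

Fix an exhaustion $K_n\uparrow V$ with $o\in K_0$. For a one-sided path $\alpha$ visiting $L$, let $\alpha^L$ be its part from the last visit to $L$ on. Put
$$g^K(x,y)=E_x[g(X_{\tau_K},y);\tau_K<\infty]\le g(x,y),\qquad \theta_K(x,y)=\frac{g^K(x,y)}{g(x,o)g(o,y)}.$$
Note that $\theta_K=\theta$ on $K\times K$. For $o\in K\subset L$ and $f\ge0$, we claim that
$$\int_{W_K}f(w_L^-,w_L^+)\,d\nu=E\big[\theta_K(X^L_0,Y^L_0)\,f(X^L,Y^L)\big].\tag{3}$$
To see this, let $m_L=\sum_xe_L(x)Q_x^L$. By the last-exit decomposition, $X^L$ has law $g(z,\beta_0)\,m_L(d\beta)$ under $P_z$, for $z\in L$. The strong Markov property at $\tau_K$ then shows that both sides of (3) equal
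$$\iint g^K(\alpha_0,\beta_0)\,f(\alpha,\beta)\,m_L(d\alpha)\,m_L(d\beta).$$

**Lemma 6.** We have $\Theta\ge1/g(o,o)$. For every measurable $D\subset\mathcal B^2$,
$$\nu(\partial w\in D)=\int_D\Theta\,d(\mu\otimes\mu).$$

Georgakopoulos [6] announced, from joint work with Kaimanovich, that this endpoint measure is absolutely continuous with respect to $\mu\otimes\mu$. He asked whether its density is the limit of $\theta(X_m,Y_n)$. The lemma gives this with a lower limit. I do not claim that the full limit exists where $\Theta<\infty$.

*Proof.* The first claim follows from $\theta\ge\theta_{\{o\}}=1/g(o,o)$.

Apply (3) with $K=L=K_n$ and $f$ the indicator that the endpoints lie in $D$. Fatou's lemma gives $\nu(\partial w\in D)\ge\int_D\Theta\,d(\mu\otimes\mu)$.

For the converse, fix $K\ni o$. The matrix $g|_{K\times K}$ is invertible, since up to a diagonal factor it is the Green matrix of the walk watched on $K$. Call its inverse $A$. For $z\in K$ we have $g(x,z)=g^K(x,z)$. Solving these equations for the hitting distribution of $K$ gives
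$$g^K(x,y)=\sum_{z,z'\in K}g(x,z)A(z,z')g(z',y).$$
The ratios $g(x,z)/g(x,o)$ are at most $1/P_o(\tau_z<\infty)$, and they converge along the walk. So $\theta_K$ is bounded, and $\theta_K(X_m,Y_n)$ converges a.s. as $m,n\to\infty$. Its limit is at most $\Theta$, because $\theta_K\le\theta$.

Let $L\uparrow V$ in (3). Bounded convergence gives $\nu(W_K\cap\{\partial w\in D\})\le\int_D\Theta\,d(\mu\otimes\mu)$. Now let $K\uparrow V$. ∎

Let $\mathcal H_K\subset L^2(\nu)$ be the closed subspace of functions of $O_K$. These subspaces decrease as $K$ grows, and so do the σ-fields $\mathcal F_K$.

**Lemma 7.** Every $f\in\bigcap_n\mathcal H_{K_n}$ equals $\varphi(\partial w)$ $\nu$-a.e., for some $\varphi$ that vanishes on $\{\Theta=\infty\}$.

*Proof.* Write $f=f_n(w^-_{K_n},w^+_{K_n})$ a.e. on $W_{K_n}$, and define
$$f^*(\alpha,\beta)=\limsup_nf_n(\alpha^{K_n},\beta^{K_n}).$$
This is unchanged by shifting either path, and $f=f^*(w_{K_n}^-,w_{K_n}^+)$ a.e. on each $W_{K_n}$. By (B), $f^*(X,Y)=\varphi(X_\infty,Y_\infty)$ a.s. for some $\varphi$. By (3), $f=\varphi(\partial w)$ a.e. Lemma 6 gives $\int\varphi^2\,\Theta\,d(\mu\otimes\mu)<\infty$, so $\varphi=0$ a.e. on $\{\Theta=\infty\}$. ∎

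*Proof of Theorem 1.* Lemma 6 gives the intensity of $\Pi$. Since $\partial w$ is a function of $O_K(w)$ for every $K$, we have $\sigma(\Pi)\subset\mathcal T$.

For the reverse inclusion we pass from one trajectory to the Poisson process. This step is familiar from the theory of Poisson suspensions (cf. [7]). For integrable $\psi:W\to[0,1]$ put
$$\mathcal E(\psi)=e^{u\int\psi\,d\nu}\prod_{w\in\omega}(1-\psi(w)).$$
The exponential formula gives $\mathbb E[\mathcal E(\psi)\mathcal E(\psi')]=\exp(u\int\psi\psi'\,d\nu)$. Hence $\psi\mapsto\mathcal E(\psi)$ is continuous from the $L^2(\nu)$ norm to the $L^2(\mathbb P)$ norm.

Suppose $\psi$ is supported in some $W_K$, and let $\psi_n$ be its orthogonal projection on $\mathcal H_{K_n}$. Once $K_n\supset K$, the function $\psi_n$ vanishes off $W_{K_n}$. On $W_{K_n}$ it is the conditional expectation of $\psi$ given $O_{K_n}$, so it takes values in $[0,1]$ and has the same integral as $\psi$. On $W_{K_n}$ the process consists of a Poisson number of i.i.d. trajectories, independent of the rest. Therefore
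$$\mathbb E[\mathcal E(\psi)\mid\mathcal F_{K_n}]=\mathcal E(\psi_n).$$

The projections $\psi_n$ converge in $L^2(\nu)$ to some $\psi_\infty\in\bigcap_n\mathcal H_{K_n}$. This limit takes values in $[0,1]$ and is integrable by Fatou's lemma. Backward martingale convergence gives
$$\mathbb E[\mathcal E(\psi)\mid\mathcal T]=\mathcal E(\psi_\infty).$$
By Lemma 7, the right side is a.s. a function of $\Pi$.

The span of these $\mathcal E(\psi)$ is an algebra of bounded functions that contains the constants and generates $\sigma(\omega)$. It is therefore dense in $L^2(\mathbb P)$. Hence $\mathcal T\subset\sigma(\Pi)$ modulo null sets.

If $\Theta=\infty$ a.e., then $\Pi=0$ and $\mathcal T$ is trivial. Otherwise, for large $M$, the variable $\Pi(\{\Theta\le M\})$ is Poisson with finite positive mean. The event that it is nonzero is increasing and nontrivial. ∎

## 4. Proofs of Proposition 2 and Corollary 3

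*Proof of Proposition 2.* Let level $n$ be the set of words $V_n=\prod_{i=1}^n\{1,\dots,2^i\}$, with $V_0=\{o\}$. There are two kinds of edges.

* Each word is joined to its one-letter extensions, its children. The edges between levels $n$ and $n+1$ have equal conductances, with sum $4^{n^2}$.
* For $n\ge2$, distinct words of $V_n$ with the same last letter are joined by a *horizontal* edge. The horizontal edges of level $n$ have equal conductances, with sum $1$ over ordered pairs.

From level $n\ge1$, the probability of not stepping to a child is at most $(4^{(n-1)^2}+1)/4^{n^2}\le2^{-n}$. Call a path *straight* if it only steps to children. Let $s_n$ be the probability that the walk from level $n$ is straight. Then $\inf_ns_n>0$ and $1-s_n\le2^{1-n}$.

By Lévy's 0-1 law, the walk is eventually straight. So it is transient, and its limiting infinite word generates the invariant σ-field. Permuting the values of any one letter is an automorphism of the weighted graph. Hence the Poisson boundary is $\prod_{i\ge1}\{1,\dots,2^i\}$ with the uniform product measure $\mu$.

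Let $D=\{(\xi,\eta):\xi_n\ne\eta_n\text{ for all }n\}$, which has measure $\prod_n(1-2^{-n})>0$. A trajectory with endpoints in $D$ changes its first letter. So it visits $o$ or takes a horizontal step. Seen from a horizontal step, its reversed past and its future cannot both be straight. By (1),
$$\nu(\partial w\in D)\le\nu(W_{\{o\}})+\sum_{n\ge2}2(1-s_n)<\infty.$$
Thus $\Theta<\infty$ a.e. on $D$, and $\mathcal T$ is nontrivial.

It remains to check (R). By Lemma 6 we may assume $\mu(A)\mu(B)>0$. Let $E_n$ be the set of trajectories that descend straight to level $n$, take one horizontal step, and then climb straight. These sets are disjoint, and $\nu(E_n)=s_n^2\to1$ by (1).

Under $\nu(\cdot\mid E_n)$, the law of the endpoints is within total variation distance $1/|V_{n-1}|$ of $\mu\otimes\mu$ conditioned on $\xi_n=\eta_n$. The latter law gives $A\times B$ the mass $\int\mu(A\mid\xi_n)\mu(B\mid\xi_n)\,d\mu$. Approximation by cylinder sets shows that $\mu(A\mid\xi_n)\to\mu(A)$ in $L^2$, and likewise for $B$. Hence
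$$\nu(E_n\cap\{\partial w\in A\times B\})\to\mu(A)\mu(B)>0.$$
Summing over $n$ gives $\nu(\partial w\in A\times B)=\infty$. ∎

*Proof of Corollary 3.* The measure $\mu$ is quasi-invariant. So strips correspond to non-null sets $D\subset\mathcal B^2$, through
$$D=\{o\in S\},\qquad S(\xi,\eta)=\{\gamma:\gamma^{-1}(\xi,\eta)\in D\}.$$
By Theorem 1 and Lemma 6, $\mathcal T$ is nontrivial exactly when $\nu(\partial w\in D)<\infty$ for some non-null $D$. We show that this finiteness is equivalent to linear growth of $S$.

Given $w$, send each point of $S(\partial w)$ to the first time at which $w$ is closest to it. For the two-sided walk $Z$ from $o$, let $M_n$ be the number of points sent to time $n$. The sequence $(M_n)$ is a shift-equivariant function of the i.i.d. increments, so it is stationary and ergodic. Decompose according to the position $x$ of $w$ at the time to which $o$ is sent. Then (1) and translation by $x^{-1}$ give
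$$\nu(\partial w\in D)=a_o\sum_{x\in\Gamma}P\big(x^{-1}\in S(\partial Z)\text{ and is sent to time }0\big)=a_o\,EM_0.$$

Suppose $S$ grows linearly. Let $M_n^r$ count only the points within distance $r$ of $Z_n$. Then $\sum_{|n|\le R}M_n^r\le|S\cap B_{R+r}|$. The ergodic theorem gives $2EM_0^r\le\limsup_R|S\cap B_R|/R$ a.s. Letting $r\to\infty$ gives $EM_0<\infty$.

Conversely, suppose $EM_0<\infty$. Since $\nu(W)=\infty$ [4, Lemma 18], the set $D$ is not conull. So the Poisson boundary is nontrivial, and the walk has positive entropy and positive speed [9]. Points of $B_R$ are sent to times $n$ with $Z_n\in B_{2R}$, and these times satisfy $|n|=O(R)$. The ergodic theorem gives $|S\cap B_R|=O(R)$.

In a non-elementary hyperbolic group, the walk converges to the Gromov boundary with a non-atomic limit law [8]. The union of the geodesics joining the two limit points is a strip of linear growth.

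Finally, let $z$ be central and $k$ minimal harmonic. Harnack's inequality gives $k(zx)=k(xz)\le C_zk(x)$. So $k(z\,\cdot)$ is proportional to $k$, and $z$ acts trivially on $(\mathcal B,\mu)$.

Suppose that the centre is infinite and that $E=\{\partial w\in D\}$ has finite positive measure. Choose $K$ with $\nu(E\cap W_K)\ge\frac23\nu(E)$. Since $E$ is invariant under the centre, $\nu(W_K\cap W_{zK})\ge\nu(E)/3$ for all central $z$. But $g(o,y)\le\sum_{n\ge|y|}p_{2\lfloor n/2\rfloor}(o,o)\to0$ as $|y|\to\infty$. This contradicts (2). ∎

## 5. Proof of Theorem 4

We first check that an increasing $\widetilde{\mathcal T}$-measurable $F$ is increasing outside every $L$. Let $w$ be a splice of $(v,v')$. Join the unused past of $v'$ to the unused future of $v$ by any finite path, and call the result $w'$. For large $K$, the configurations $\omega+\delta_w+\delta_{w'}$ and $\omega+\delta_v+\delta_{v'}$ have the same unpaired pasts and futures. Hence
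$$F(\omega+\delta_w)\le F(\omega+\delta_w+\delta_{w'})=F(\omega+\delta_v+\delta_{v'}).$$
The idea of covering one trajectory by two is Collin's. We combine it with Mecke's formula.

**Step 1.** Let $\Lambda=\sum_{w\in\omega}\sum_zc(z)\ell_z(w)$. Both $\Lambda+G$ and $\Lambda-G$ are increasing. By FKG,
$$|\operatorname{Cov}(F,G)|\le\operatorname{Cov}(F,\Lambda).$$

**Step 2.** Put $b_z=\sum_xH_L(z,x)\ell_x$ and
$$k(v,v')=\frac1u\sum_zc(z)b_z(v)b_z(v').$$
Let $U$ be the sum of $k(v,v')$ over ordered pairs of distinct points of $\omega$. Since $\int b_z\,d\nu=1$, we have $\mathbb EU=u\sum_zc(z)=\mathbb E\Lambda$.

For $x\notin L$ and $z'\in L$ we have $g(z',x)=\sum_yH_L(z',y)g(y,x)$. So (2) gives
$$\int b_zb_{z'}\,d\nu\le2r_L(z,z').\tag{4}$$
Expand $U^2$ according to whether the two pairs share zero, one or two points, and apply Mecke's formula with $\lambda=u\nu$. This gives
$$\operatorname{Var}U=4\int\Big(\int k(v,v')\,\lambda(dv')\Big)^2\lambda(dv)+2\iint k^2\,d\lambda\,d\lambda.$$
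By (4),
$$\operatorname{Var}U\le8\sum_{z,z'}c(z)c(z')\,r_L(z,z')\big(u+r_L(z,z')\big).$$

**Step 3.** Let $Z$ be the two-sided walk from $z\in L$, independent of $\omega$. Let $-s<0<t$ be the times closest to $0$ at which it is outside $L$.

Let $v$ be $(Z_n)_{n\le-s}$ followed by a fresh walk from $Z_{-s}$. Let $v'$ be $(Z_n)_{n\ge t}$ preceded by the reversal of a fresh walk from $Z_t$. By the strong Markov property, $v$ and $v'$ are independent two-sided walks from points of law $H_L(z,\cdot)$. So each has law $b_z\nu$.

The path $Z$ has law $\ell_z\nu$ and is an $L$-splice of $(v,v')$. Therefore
$$\int\mathbb EF(\omega+\delta_w)\,\ell_z(w)\,\nu(dw)\le\iint\mathbb EF(\omega+\delta_v+\delta_{v'})\,b_z(v)b_z(v')\,\nu(dv)\,\nu(dv').$$
Multiply by $uc(z)$ and sum over $z$. By Mecke's formula, the result is $\mathbb E[F\Lambda]\le\mathbb E[FU]$. Hence
$$\operatorname{Cov}(F,\Lambda)\le\operatorname{Cov}(F,U)\le\sqrt{\operatorname{Var}F\,\operatorname{Var}U}.$$
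This proves the upper bound.

**Sharpness.** Take $G=\Lambda$ and $F=\sum_{w\in\omega}\sum_zc(z)b_z(w)$. This $F$ is an increasing function of the local times outside $L$. Write $\varepsilon=\sum_{z,z'}c(z)c(z')r_L(z,z')$. Then (2) gives $\operatorname{Cov}(F,G)=2u\varepsilon$, and (4) gives $0<\operatorname{Var}F\le2u\varepsilon$. ∎

## 6. Proof of Theorem 5

A *tail function* is a measurable map $f$ from subsets of $V$ to $\{0,1\}$ that is unchanged by finite modifications. If $f$ is a tail function, so is $f(\cdot\cup J)$ for each fixed $J\subset V$. Write $R(w)$ for the range of a path.

### 6.1 Part (a)

Suppose $\mathcal T_{\mathcal I}$ is trivial at level $u$, and let $u'>u$. For each tail function $f$ and each fixed $J$, (P) gives
$$f(\mathcal I^u\cup J\cup R(w))=f(\mathcal I^u\cup J)\quad\text{for a.e. }(\omega,w).$$
Take $J$ to be an independent interlacement set at level $u'-u$. Then (P) at level $u'$ shows that $f(\mathcal I^{u'})$ is a.s. constant. ∎

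### 6.2 Part (b)

If the Poisson boundary is trivial, then $\mathcal T$ is trivial and $u_{\rm tail}=0$. In all remaining cases the degrees are at most some $\Delta$, and there are $C,\kappa>0$ such that:

* **(H1)** $p_n(x,y)\le Cn^{-3/2}$ for all $x,y$ and $n\ge1$.
* **(H2)** For every $z$, $P_z$-a.s., $g(z,X_n)\le e^{-\kappa n}$ for all large $n$.

For transient Cayley graphs, (H1) is due to Varopoulos; see [15, §§3, 14]. Also $-\frac1n\log g(o,X_n)$ converges a.s. to the asymptotic entropy [1, 3], which is positive when the boundary is nontrivial [9]. This gives (H2).

For nonamenable graphs, $p_n(x,y)\le\sqrt\Delta\,\rho^n$ for some $\rho<1$ [15, §10]. This gives (H1). Then (H2) follows from Markov's inequality, Borel–Cantelli and the identity
$$E_z\,g(z,X_n)=a_z^{-1}\sum_{m\ge n}p_m(z,z).\tag{5}$$

We prove the following for all large $u$.

**Claim.** If $f$ is a tail function and $X$ is an independent walk from any vertex $z$, then $f(\mathcal I\cup R(X))=f(\mathcal I)$ a.s.

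This suffices. Let $Y$ be another independent walk from $z$. Applying the Claim to $f(\cdot\cup R(Y))$ and to $f$ gives $f(\mathcal I\cup R(Z))=f(\mathcal I)$ a.s. for the two-sided walk $Z$. Since $Z$ has law $\ell_z\nu$ and $z$ is arbitrary, (P) shows that $f(\mathcal I)$ is constant.

To prove the Claim, we hide $R(X)$ in loops attached to existing trajectories. The absolute continuity argument in Step 4 adapts one used by Berger and Peres [2] for i.i.d. sceneries.

**Step 1: a product structure.** Mark each time of each trajectory independently with probability $1/2$. The *skeleton* of a trajectory is its sequence of marked positions. A *bridge* is the path between two consecutive marked times.

Given all the skeletons, the bridges are independent. A bridge with given endpoints equals $\gamma$ with probability proportional to
$$2^{-|\gamma|}\prod_ip_1(\gamma_i,\gamma_{i+1}),\tag{6}$$
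where $|\gamma|\ge1$ is the number of steps. For a two-sided walk marked at time $0$, this follows from the Markov property and reversibility. It transfers to $\nu$ by (1), if we root each trajectory at the first marked visit to its smallest marked vertex, in a fixed enumeration of $V$. This choice of root depends only on the skeleton.

Let $Q$ be the conditional product law of the bridges. Changing finitely many bridges changes $\mathcal I$ by a finite set. By Kolmogorov's 0-1 law, $f(\mathcal I)$ is $Q$-a.s. constant.

**Step 2: the walk is mostly at marked vertices.** Let $\mathcal M$ be the set of vertices that have a marked visit, and let $N_n=\#\{j\le n:X_j\notin\mathcal M\}$. By (H1), $g_*=\sup_xg(x,x)<\infty$. Considering only first visits to $x$, and using $\nu(W_{\{x\}})=1/g(x,x)$, we get
$$\mathbb P(x\notin\mathcal M)\le\delta:=e^{-u/(2g_*)}.$$

For a Poisson process, the covariance of the events that two sets contain no point is at most the intensity of their intersection. So (2) gives
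$$\operatorname{Cov}(1_{x\notin\mathcal M},1_{y\notin\mathcal M})\le2u\Delta^2g(x,y).$$
By (5) and (H1), $E\,g(X_i,X_j)\le C'(1+|i-j|)^{-1/2}$. Hence
$$E[N_n\mid X]\le\delta(n+1),\qquad E\operatorname{Var}(N_n\mid X)=O(n^{3/2}).$$
Chebyshev's inequality and Borel–Cantelli give $N_{2^k}\le2\delta\,2^k$ for all large $k$. Thus, almost surely,
$$N_n\le4\delta n\quad\text{for all large }n.\tag{7}$$
Choose $u$ so large that $8\delta<1$ and $16\,\delta\log(2\Delta)<\kappa$. From now on, fix skeletons for which (7) holds for almost every $X$.

**Step 3: inserting loops.** Let $t_0<t_1<\cdots$ be the times at which $X$ is in $\mathcal M$. Following $X_{t_i},\dots,X_{t_{i+1}-1}$ and retracing it gives a closed path at $X_{t_i}$, of length $2(t_{i+1}-t_i-1)$. For $x\in\mathcal M$, let $\sigma_x$ be the concatenation of the finitely many such paths based at $x$. It has length zero if $x\notin R(X)$.

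For each $x\in\mathcal M$, select one bridge starting at $x$, using only the skeletons. Prepend $\sigma_x$ to that bridge. The new configuration has trace $\mathcal I\cup\{X_j:j\ge t_0\}$, which differs from $\mathcal I\cup R(X)$ by a finite set.

Given $X$, the new bridges have a product law $Q_X$. The map $\gamma\mapsto\sigma_x\gamma$ is injective. So (6) shows that the factor of $Q_X$ selected at $x$ has a density $\phi_x^X$ with respect to the corresponding factor of $Q$, and
$$\phi^X_x\le(2\Delta)^{|\sigma_x|}.$$
Let $\bar Q$ be the average of $Q_X$ over $X$. By Step 1, the Claim follows once we show that $\bar Q\ll Q$.

**Step 4: absolute continuity.** Enumerate the bridges, and let $D_k$ be the density of $\bar Q$ with respect to $Q$ on the first $k$ of them. Then $D_k$ converges $\bar Q$-a.s. in $[0,\infty]$, and $\bar Q\ll Q$ if the limit is $\bar Q$-a.s. finite [5, §4.3]. By Fatou's lemma, it suffices to show that $\sup_k\int D_k\,dQ_X<\infty$ for almost every $X$.

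Let $X'$ be an independent copy of $X$. The integral $\int\phi_x^X\phi_x^{X'}dQ$ equals $1$ if $x\notin R(X')$. Otherwise it is at most $(2\Delta)^{|\sigma_x|}$, where $\sigma_x$ is built from $X$. Hence
$$\int D_k\,dQ_X\le E_{X'}\Big[(2\Delta)^{\sum_{x\in R(X')\cap\mathcal M}|\sigma_x|}\Big].\tag{8}$$

Let $T=\sup\{j:X_j\in R(X')\}$. By (H2),
$$P(T\ge n\mid X)\le\Delta\sum_{j\ge n}g(z,X_j)\le C_Xe^{-\kappa n}.$$
The exponent in (8) is at most $2N_{T^+}$, where $T^+$ is the first $t_i$ greater than $T$. For large $T$, (7) gives $N_{2T}\le8\delta T<T$, so $T^+\le2T$. The exponent is therefore at most $16\delta T+C'_X$, where $C'_X$ does not depend on $X'$. By our choice of $u$, the right side of (8) is finite. ∎

### 6.3 Part (c)

The upper bound follows from (b). For the lower bound, let $q=d-1$, so that $P_x(\tau_y<\infty)=q^{-\operatorname{dist}(x,y)}$.

Call an edge *odd* or *even* according to the parity of its total number of crossings by $\omega$. Every vertex meets an even number of odd edges. We show that, for small $u$, the tail of $\mathcal I$ determines all these parities.

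Call $\omega$ *good* if, along every infinite self-avoiding path with all vertices in $\mathcal I$, the even edges have upper density at most $1/3$.

**Step 1: for small $u$, $\omega$ is a.s. good.** Fix a self-avoiding path $\gamma=(x_0,\dots,x_n)$. A trajectory $w$ that meets $\gamma$ visits an interval $\{x_\alpha,\dots,x_\beta\}$ of it. Say that its first visit is at $x_i$ and its last at $x_j$. It crosses the $|i-j|$ edges between $x_i$ and $x_j$ an odd number of times. It crosses the other edges of the interval a positive even number of times. Charging $1$ for each edge of the first kind and $2$ for each of the second gives the total
$$m(w)=2(\beta-\alpha)-|i-j|.$$

To realise $(\alpha,\beta,i,j)$, the trajectory must enter $\gamma$ at $x_i$, which has mass at most $d$. It must then visit $x_\alpha$ and $x_\beta$ in one of two orders, and then $x_j$. This has probability at most $2q^{-m}$. Since $\beta-\alpha\le m$, there are at most $(m+1)^3$ choices of $(\alpha,\beta,j)$ for given $i$ and $m$. Thus
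$$\nu\big(w\text{ meets }\gamma,\ m(w)=m\big)\le2d(n+1)(m+1)^3q^{-m}.$$
Let $M$ be the sum of $m(w)+2$ over the trajectories of $\omega$ that meet $\gamma$. The exponential formula gives
$$\mathbb E\,q^{7M/8}\le e^{C_du(n+1)},\qquad C_d=2d\sum_{m\ge0}(m+1)^3q^{2-m/8}<\infty.$$

Suppose that $\gamma\subset\mathcal I$, that $\gamma$ has $s$ even edges, and that $k$ trajectories meet it. The uncrossed edges cut $\gamma$ into blocks, and no trajectory meets two blocks. So at most $k-1$ edges are uncrossed. Each odd edge is charged at least $1$ in total, and each crossed even edge at least $2$. Therefore
$$M\ge(n-s)+2(s-k+1)+2k\ge n+s.$$
By Markov's inequality,
$$\mathbb P(\gamma\subset\mathcal I,\ s\ge n/3)\le q^{-7n/6}e^{C_du(n+1)}.$$
There are $dq^{n-1}$ self-avoiding paths of length $n$ from a given vertex. If $C_du<\frac16\log q$, then Borel–Cantelli, applied at every starting vertex, shows that $\omega$ is a.s. good.

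**Step 2: recovering the parities.** Let $\omega,\omega'$ be good configurations whose traces $\mathcal I,\mathcal I'$ differ by a finite set. We claim that they have the same odd edges.

Otherwise, the edges where the parities differ form a nonempty subgraph of the tree with all degrees even. This subgraph contains an infinite self-avoiding path. Each edge of the path is crossed in $\omega$ or in $\omega'$, so the path eventually lies in $\mathcal I\cap\mathcal I'$. Each of its edges is even in one of the two configurations. Goodness then gives $1\le\frac13+\frac13$, a contradiction.

Now fix an edge $e$ and a finite set $K$. Sample $\omega,\omega'$ conditionally independently given $\mathcal I\setminus K$. They give $e$ the same parity a.s. So the parity of $e$ is a.s. a function of $\mathcal I\setminus K$. Taking the upper limit of these functions along an exhaustion shows that it is a.s. equal to a $\mathcal T_{\mathcal I}$-measurable variable.

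The parity of $e$ is the parity of the number of trajectories that cross $e$ an odd number of times. This number is Poisson with finite positive mean, so its parity is not a.s. constant. Hence $\mathcal T_{\mathcal I}$ is nontrivial. ∎

## References

1. I. Benjamini, Y. Peres, *Tree-indexed random walks on groups and first passage percolation*, Probab. Theory Related Fields 98 (1994).
2. N. Berger, Y. Peres, *Detecting the trail of a random walker in a random scenery*, arXiv:1210.0314.
3. S. Blachère, P. Haïssinsky, P. Mathieu, *Asymptotic entropy and Green speed for random walks on countable groups*, Ann. Probab. 36 (2008).
4. O. Collin, *Random interlacements on transient weighted graphs: 0-1 laws and FKG inequality*, arXiv:2603.10896.
5. R. Durrett, *Probability: Theory and Examples*, 5th ed., Cambridge University Press, 2019.
6. A. Georgakopoulos, *Group-walk random graphs*, arXiv:1506.02697, §§4–5.
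7. É. Janvresse, T. Meyerovitch, E. Roy, T. de la Rue, *Poisson suspensions and entropy for infinite transformations*, Trans. Amer. Math. Soc. 362 (2010).
8. V. A. Kaimanovich, *The Poisson formula for groups with hyperbolic properties*, Ann. of Math. 152 (2000).
9. V. A. Kaimanovich, A. M. Vershik, *Random walks on discrete groups: boundary and entropy*, Ann. Probab. 11 (1983). See also [10, Chapter 14].
10. R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
11. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017, Chapters 4, 18 and 20.
12. L. Naïm, *Sur le rôle de la frontière de R. S. Martin dans la théorie du potentiel*, Ann. Inst. Fourier 7 (1957).
13. A.-S. Sznitman, *Vacant set of random interlacements and percolation*, Ann. of Math. 171 (2010).
14. A. Teixeira, *Interlacement percolation on transient weighted graphs*, Electron. J. Probab. 14 (2009).
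15. W. Woess, *Random Walks on Infinite Graphs and Groups*, Cambridge University Press, 2000.
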